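\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\scri}{\mathscr{I}^{+}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Eb}{\overline{\mathsf{E}}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Non-linear scri-fixing with regular wave equations\\ for the conformal metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The four-dimensional vacuum Einstein equations are reduced to ten quasilinear wave equations for rescaled components of the unphysical metric, coupled to one ordinary differential equation, in such a way that no term is singular at future null infinity. The conformal factor is prescribed, the gauge is of generalised harmonic type, and no curvature component is evolved. The hyperboloidal initial value problem for this system is shown to be locally well posed, without smallness or symmetry assumptions, and the gauge is shown to propagate. Both the location of null infinity and the unphysical metric there are independent of the solution, and the Bondi shear and mass are read off from evolved fields. Yang--Mills fields can be included, as can sigma models, whose energy-momentum tensor has a trace. This extends to the full theory the scri-fixing obtained by Feng and Gasper\'in for the linearised conformal Einstein field equations, and gives a non-linear counterpart of the linear system of Geroch and Xanthopoulos.
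\end{abstract}

\section{Introduction}

Both the waveform emitted by an isolated system and the energy that it carries away are read off at future null infinity $\scri$. In Penrose's description \cite{Pen65} the physical metric $\tilde g$ is traded for an unphysical one, $g=\Xi^2\tilde g$, and $\scri$ becomes part of the zero set of the conformal factor $\Xi$. To reach $\scri$ by solving an initial value problem, one would like evolution equations with three properties. They should contain no negative powers of $\Xi$. The position of $\scri$ should be known in advance, which is called \emph{scri-fixing}. And they should be second-order equations for the metric, like those obtained in generalised harmonic gauge (GHG) \cite{Fri85}. As far as we know, every existing formulation of the non-linear Einstein field equations (EFEs) in four dimensions gives up at least one of the three.

\medskip

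The regular formulations give up the last one. Friedrich's conformal Einstein field equations (CEFEs) \cite{Fri81,Fri83} promote the Schouten tensor and the rescaled Weyl tensor to unknowns, and their second-order version \cite{Pae15,CHV19} consists of thirty-one wave equations in vacuum. They accommodate trace-free matter \cite{Fri91,CHV19} and some special models with a trace, such as a single massless scalar field \cite{Hub95}. In this framework $\scri$ can be fixed by means of conformal geodesics or curves \cite{Fri95,LV12}, or by a choice of shift \cite{Fra98}. A regular system for the metric alone is known, but it is of fourth order \cite{AC05}. Recently N\"utzi \cite{Nut25} found a regular first-order vacuum system in which the location of $\scri$ does not depend on the solution, and it has been used for wave extraction and matching in \cite{ZNB26}. Its unknowns are a frame, a connection and the rescaled Weyl tensor.

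\medskip

The metric formulations with a prescribed compactification give up the first property \cite{Zen08,MR09,DFGH23}. They have now reached three-dimensional evolutions \cite{Van26} and black hole binaries \cite{ZO26}, but they retain formally singular terms which must be evaluated as limits. On the analytic side, wave gauges are handled near $\scri$ through weighted estimates, see for instance \cite{Hin23}. Harmonic gauge does lead to conformally regular equations in even spacetime dimensions from six upwards \cite{CCL06}. In four dimensions the square of the news acts as a source for one metric component and produces logarithms \cite{LR03}.

\medskip

More is known in the linear approximation. Feng and Gasper\'in \cite{FG23} linearised the second-order CEFEs with trace-free matter. Around a flat background they showed that their generalised Lorenz gauge propagates and that, where $d\Xi\neq0$, the gauge source functions can be chosen so that $\delta\Xi=0$. They also proposed a non-linear version of this choice, without an existence theorem. Their linear scheme was implemented in \cite{PGV25}, and a conformal Teukolsky equation was derived in \cite{GPF26}. Much earlier, Geroch and Xanthopoulos \cite{GX78} had shown that linear vacuum perturbations with $\delta\Xi=0$ obey regular wave equations, in a suitable gauge, if different components of the metric perturbation are divided by different powers of $\Xi$.

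\medskip

In this article all three properties are obtained for the non-linear equations. We give explicit gauge source functions for which the EFEs become regular wave equations for the ten rescaled metric components, together with an ordinary differential equation for one function $f$ that enters the gauge (Proposition \ref{prop:regular}). We then solve the hyperboloidal initial value problem for this system and show that its solutions satisfy the EFEs (Theorem \ref{thm:main}). Compared with \cite{FG23}, the result is non-linear, the background is arbitrary, $\Xi$ may have interior critical points, the matter may have a trace, and a whole Bondi frame is fixed along with the position of $\scri$. Compared with \cite{Nut25,ZNB26} no curvature is evolved, and compared with \cite{Zen08,DFGH23,ZO26} no singular term is left.

\medskip

Two ingredients are borrowed. The powers of $\Xi$ in our variables are modelled on those of \cite{GX78}. The idea of absorbing the radiated energy into the gauge goes back at least to Blanchet's radiative coordinates \cite{Bla87}. It was combined with constraint additions in GHG by Duarte, Feng, Gasper\'in and Hilditch \cite{DFGH23}, whose gauge driver obeys a wave equation and whose system keeps some singular terms by design. What is new here is that a suitable combination cancels \emph{every} singular term, whether or not the constraints hold, and that the equation for $f$, which appears to lose a derivative, does not.

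\subsection*{Notations and conventions}

The signature is $(-,+,+,+)$, the curvature satisfies $[\nabla_a,\nabla_b]v^c=R^c{}_{dab}v^d$, and the cosmological constant is zero. Physical objects carry a tilde. Lower-case Latin indices are moved with the unphysical metric $g$, also on physical tensors, except that $\tilde g^{ab}$ is the inverse of $\tilde g_{ab}$. The indices $A,B,\dots$ refer to $\mathbb S^2$, whose unit round metric $q$ is used to form norms, dot products and the divergence $\dv$ of tensors on the sphere. An overdot denotes $\partial_t$. Smooth always means smooth up to and including the boundary.

\subsection*{Organisation of the paper}

Section \ref{sec:setup} introduces the variables and the gauge, and Section \ref{sec:regular} shows that the resulting equations are regular. Section \ref{sec:ivp} treats the initial value problem. Section \ref{sec:pert} deals with perturbations of a general background and with the radiation at $\scri$. The energy estimates are in Appendix \ref{app}.

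\section{The Einstein field equations with a prescribed conformal factor}
\label{sec:setup}

\subsection{The unphysical metric}

Let $\Sigma$ be a compact 3-manifold whose boundary consists of a sphere $\mathcal C$ and a possibly empty remainder $\mathcal B$, which serves to excise black hole interiors. Put $\cM_T=[0,T]\times\Sigma$ and $\scri=[0,T]\times\mathcal C$. The conformal factor $\Xi$ is any fixed smooth function on $\Sigma$ which has a simple zero on $\mathcal C$ and is positive elsewhere.

In a collar of $\mathcal C$ we use coordinates $(x^0,x^1,x^A)=(u,\Xi,x^A)$ with $u=t+\kappa(\Xi,x^A)$. The height function $\kappa$ is smooth, with $\kappa=0$ and $\partial_\Xi\kappa>0$ on $\mathcal C$. Notice that $\partial_u=\partial_t$. Let $D$ be a $t$-independent torsion-free connection on $\cM_T$ which, in the collar, is the Levi-Civita connection of $2\,du\,d\Xi+q$. There $D_0=\partial_u$, $D_1=\partial_\Xi$, and $D_A$ is the connection of $q$.

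In the collar the inverse metric is written as
\begin{equation}\label{eq:ansatz}
\begin{aligned}
g^{00}&=\Xi\alpha, & g^{0A}&=\Xi\beta^A, & g^{AB}&=q^{AB}+\Xi h^{AB}+\Xi^2\theta\,q^{AB},\\
g^{01}&=1+\Xi^2w,\qquad & g^{1A}&=\Xi^2v^A,\qquad & g^{11}&=\Xi^2+\Xi^3\sigma,
\end{aligned}
\end{equation}
where $q_{AB}h^{AB}=0$. The ten evolved functions are $U=(\alpha,\beta^A,h^{AB},\theta,w,v^A,\sigma)$. The case $U=0$ is the Minkowski spacetime with $\Xi=1/r$. For $\Xi>0$, equation \eqref{eq:ansatz} is an invertible affine change of variables. Hence, after extending its $U$-independent part to a $t$-independent tensor $\hat g^{ab}$, one can glue $U$ to $g^{ab}-\hat g^{ab}$ and regard it as a section of a vector bundle of rank ten over all of $\Sigma$.

\begin{assumption}\label{ass:metric}
The field $U$ is smooth, $g$ is Lorentzian and $dt$ is timelike. The outward conormal $\nu$ of $[0,T]\times\mathcal B$ is timelike and satisfies $g(\nu,dt)<0$.
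\end{assumption}

Whatever the value of $U$, on $\scri$ one has
\begin{equation}\label{eq:onscri}
g=2\,du\,d\Xi+q,\qquad \nabla^a\Xi=(\partial_t)^a .
\end{equation}

\begin{remark}\label{rem:Bondi}
The form \eqref{eq:ansatz} does not restrict the geometry in vacuum. If a vacuum spacetime has a smooth conformal extension through a portion of $\scri$ with spherical cuts, then nearby there are Bondi--Sachs coordinates with any given cut as $u=0$. In them $g=r^{-2}\tilde g$ takes the form \eqref{eq:ansatz}, with $\Xi=1/r$, $\alpha=\beta^A=0$ and $U$ smooth \cite{TW66,MW16}. A spacelike slice through that cut is a graph $u=\kappa$ of the type allowed above.
\end{remark}

\subsection{The matter fields}

We allow a scalar multiplet $\tilde\phi$ with values in $\mathbb R^N$, and a Yang--Mills potential $\cA_a$ with values in the Lie algebra of a compact group. The Maxwell field is the Abelian case. Write $\cF_{ab}=2\partial_{[a}\cA_{b]}+[\cA_a,\cA_b]$ and $\mathcal D_a=\nabla_a+[\cA_a,\cdot\,]$, and leave the invariant inner product implicit. The field equations are
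\begin{subequations}\label{eq:EFE}
\begin{gather}
\tilde R_{ab}=S_{ab}:=\gamma_{IJ}\,\partial_a\tilde\phi^I\partial_b\tilde\phi^J+V\tilde g_{ab}
+\Xi^2\big(\cF_{ac}\cF_b{}^c-\tfrac14g_{ab}\cF_{cd}\cF^{cd}\big),\\
\tilde\square\tilde\phi^I+\gamma^I_{JK}\,\tilde g^{ab}\partial_a\tilde\phi^J\partial_b\tilde\phi^K=\gamma^{IJ}\partial_JV,\label{eq:scalar}\\
\mathcal D^a\cF_{ab}=0.\label{eq:YM}
\end{gather}
\end{subequations}
Here $\gamma_{IJ}(\tilde\phi)$ is any Riemannian metric on $\mathbb R^N$, normalised by $\gamma_{IJ}(0)=\delta_{IJ}$, and $\gamma^I_{JK}$ are its Christoffel symbols. For every $\tilde g$, equations \eqref{eq:scalar} and \eqref{eq:YM} imply that the energy-momentum tensor, which is the trace reverse of $S_{ab}$, is divergence-free. Its trace does not vanish in general.

\begin{assumption}\label{ass:matter}
The potential $V$ is smooth and $V=O(|\tilde\phi|^4)$ at the origin. The fields $\phi:=\Xi^{-1}\tilde\phi$, $\cA_a$ and $\psi:=\Xi^{-1}\cA(\partial_t)$ are smooth.
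\end{assumption}

The condition on $\psi$ can be met for any smooth potential by a gauge transformation. In the collar the unknowns are collected as $W=(U,\phi,\psi,\cA_1,\cA_A)$. As before, $W$ extends to a section of a vector bundle over $\Sigma$, and we extend $D$ from the collar to a $t$-independent connection on that bundle. We call $W$ \emph{admissible} if Assumptions \ref{ass:metric} and \ref{ass:matter} hold.

\subsection{Gauge source functions and reduced equations}

Let $\Gamma^c{}_{ab}$ be the tensor $\nabla-D$, let $\Gamma^c=g^{ab}\Gamma^c{}_{ab}$, and let $\boxdot=g^{ab}D_aD_b$. Fix a cut-off function $\chi$ on $\Sigma$, supported in the collar and equal to one near $\mathcal C$. The gauge constraints are
\begin{equation}\label{eq:constraints}
C^a:=\Gamma^a+\cH^a,\qquad \zeta:=g^{ab}D_a\cA_b-2\psi-e-\Xi F_{\rm YM},
\end{equation}
where $\cH^a=\chi\cH_\star^a+F^a$ and
\begin{equation}\label{eq:sources}
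\cH_\star^0=\Xi\eta,\qquad \cH_\star^1=2\Xi+\Xi^2(4\sigma+f),\qquad \cH_\star^A=4\Xi v^A,\qquad
\eta:=4w-\tfrac14|h|^2-|\phi|^2 .
\end{equation}
The functions $F^a$ and $F_{\rm YM}$ are free and may be set to zero. We take $F_{\rm YM}$ to be a smooth function of the point, and $F^a$ a smooth function of the point and of $W$ such that
\begin{equation}\label{eq:weights}
\Xi^{-2}F^0,\qquad \Xi^{-2}F^A,\qquad \Xi^{-3}F^1\qquad\text{are smooth in the collar.}
\end{equation}
The \emph{gauge drivers} $z=(f,e)$, with $f$ real and $e$ in the Lie algebra, are further unknowns. In the absence of a Yang--Mills field only $f$ is present. The \emph{reduced equations} are \eqref{eq:scalar} together with
\begin{subequations}\label{eq:reduced}
\begin{gather}
\cP^{ab}:=\tilde R^{ab}-S^{ab}-\nabla^{(a}C^{b)}+\Xi^{-1}(C^c\nabla_c\Xi)(g^{ab}-\chi q^{ab})=0,\label{eq:P}\\
\mathcal Y_b:=\mathcal D^a\cF_{ab}+\mathcal D_b\zeta=0,\label{eq:Y}\\
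\dot f=-\chi\big(\tfrac14|\dot h|^2+|\dot\phi|^2+|\dot\cA|^2\big),\qquad
\dot e=-\chi\,q^{AB}[\cA_A,\dot\cA_B].\label{eq:drivers}
\end{gather}
\end{subequations}
Here $|\dot\cA|^2=q^{AB}\dot\cA_A\dot\cA_B$, and the only non-zero components of $q^{ab}$ are $q^{AB}$.

\section{Regularity of the reduced equations at null infinity}
\label{sec:regular}

No field equation or constraint is assumed in this section. An expression is called \emph{regular} if it is a smooth function, also at $\Xi=0$, of the point, of $(W,z)$ and of their first derivatives. The symbol $O_k$ stands for $\Xi^k$ times a regular expression. In particular it never hides second derivatives.

\subsection{Wave equation for the metric}

The usual decomposition of the Ricci tensor relative to a reference connection (see \cite{Cho09}), written for the inverse metric, is
\begin{equation}\label{eq:Ricci}
R^{ab}=\tfrac12\boxdot g^{ab}+\nabla^{(a}\Gamma^{b)}-Q^{ab}+\mathcal K^{ab},\qquad
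Q^{ab}:=\Gamma^a{}_{cd}\Gamma^{bcd},\qquad \mathcal K^{ab}:=g^{cd}g^{p(a}\bar R^{b)}{}_{cpd},
\end{equation}
where $\bar R^a{}_{bcd}$ is the curvature of $D$. We also need
\begin{gather*}
\tilde R_{ab}=R_{ab}+2\Xi^{-1}\nabla_a\nabla_b\Xi+g_{ab}\big(\Xi^{-1}\square\Xi-3\Xi^{-2}\nabla_c\Xi\nabla^c\Xi\big),\\
\nabla^{(a}X^{b)}=D^{(a}X^{b)}-\tfrac12X^cD_cg^{ab},\qquad D^a:=g^{ab}D_b .
\end{gather*}
Thus $\cP^{ab}$ equals $\frac12\boxdot g^{ab}$ plus terms of first order, and for $\Xi>0$ the reduced equations for $W$ are quasilinear wave equations. It remains to examine the region where $\chi=1$. There $\nabla_a\nabla_b\Xi=-\Gamma^1{}_{ab}$, and substituting $\Gamma^a=C^a-\cH^a$ gives
\begin{equation}\label{eq:six}
\begin{aligned}
\cP^{ab}={}&\big[\tfrac12\boxdot g^{ab}\big]+\big[\tfrac12\cH^cD_cg^{ab}-D^{(a}\cH^{b)}\big]+\big[-Q^{ab}\big]+\big[-2\Xi^{-1}\Gamma^{1ab}\big]\\
&+\big[\mathcal K^{ab}+\Psi g^{ab}\big]+\big[-S^{ab}-\Xi^{-1}C^1q^{ab}\big],
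\end{aligned}
\end{equation}
with
\begin{equation}\label{eq:Psi}
\Psi:=\Xi^{-1}\cH^1-3\Xi^{-2}g^{11}=-1+\Xi(\sigma+f)+O_2 .
\end{equation}
A variable which appears in \eqref{eq:ansatz} multiplied by $\Xi^k$ obeys a regular equation if the lower-order part of the corresponding component of \eqref{eq:six} is $O_k$. We now expand the six brackets to that accuracy.

\subsection{Expansion of the connection}

Let $X$ be a smooth function of the point and of the undifferentiated fields, and let $k\geq1$. Since $D^a\Xi=g^{1a}=\delta^a_0+O_2$, equation \eqref{eq:ansatz} gives
\begin{equation}\label{eq:rules}
\begin{aligned}
D^0(\Xi^kX)&=k\Xi^{k-1}X+O_k, & D^A(\Xi^kX)&=\Xi^kq^{AB}D_BX+O_{k+1},\\
D^1(\Xi^kX)&=\Xi^k\dot X+O_{k+1},\qquad & \tfrac12\boxdot(\Xi^kX)&=\tfrac12\Xi^k\boxdot X+k\Xi^{k-1}\dot X+O_k .
\end{aligned}
\end{equation}
For the terms $\Xi^2$ in $g^{11}$ and $2\Xi$ in $\cH^1$ we use instead the exact relations $D^a\Xi=g^{1a}$ and $\frac12\boxdot\Xi^2=g^{11}$. Inverting \eqref{eq:ansatz},
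\begin{equation}\label{eq:lower}
g_{0a}=\delta^1_a+O_2,\qquad g_{11}=O_1,\qquad g_{1A}=O_1,\qquad g_{AB}=q_{AB}-\Xi h_{AB}+O_2 .
\end{equation}
Apply these rules to $\Gamma^{cab}=\frac12(D^cg^{ab}-D^ag^{bc}-D^bg^{ac})$. For $c=1$ one finds
\begin{equation}\label{eq:Gamma1}
\begin{aligned}
\Gamma^{100}&=\tfrac12\Xi(\dot\alpha-4w)+O_2, & \Gamma^{101}&=-\Xi-\tfrac32\Xi^2\sigma+O_3,\\
\Gamma^{10A}&=\tfrac12\Xi(\dot\beta^A-2v^A)+O_2,\qquad & \Gamma^{11A}&=O_3,\\
\Gamma^{1AB}&=\tfrac12\Xi\dot h^{AB}+O_2, & \Gamma^{111}&=-\Xi^3(1+\tfrac12\dot\sigma)+O_4,\\
q_{AB}\Gamma^{1AB}&=\Xi^2(\dot\theta-\dv v)+O_3. &&
\end{aligned}
\end{equation}
For the other values of $c$,
\begin{equation}\label{eq:Gammai}
\begin{aligned}
\Gamma^{000}&=-\tfrac12\alpha+O_1, & \Gamma^{C00}&=-\beta^C+O_1, & \Gamma^{C11}&=O_2,\\
\Gamma^{0AB}&=\tfrac12h^{AB}+O_1,\quad & \Gamma^{C0A}&=-\tfrac12h^{CA}+O_1,\quad & \Gamma^{C1A}&=-\tfrac12\Xi\dot h^{CA}+O_2,
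\end{aligned}
\end{equation}
and all remaining components are $O_1$. In particular $\Gamma^{ca1}=O_1$ for all $c$ and $a$. Contracting with \eqref{eq:lower}, and recalling that $h$ is trace-free, gives $\Gamma^c=O_1$ and, more precisely,
\begin{equation}\label{eq:mu}
\Gamma^1=-2\Xi-\Xi^2(4\sigma+\mu)+O_3,\qquad \mu:=\dv v-\sigma-\dot\theta+\tfrac12h\cdot\dot h .
\end{equation}
Consequently
\begin{equation}\label{eq:C}
C^a=O_1,\qquad C^1=\Xi^2(f-\mu)+O_3 .
\end{equation}

Consider next $Q^{ab}$. On $\scri$ the contraction of two symmetric tensors is
\[
X_{ab}Y^{ab}=X^{00}Y^{11}+X^{11}Y^{00}+2X^{01}Y^{01}+2q_{AB}(X^{0A}Y^{1B}+X^{1A}Y^{0B})+q_{AC}q_{BD}X^{AB}Y^{CD}.
\]
Applied to the regular tensors $\Gamma^{0ab}$, $\Gamma^{Cab}$ and $\Xi^{-1}\Gamma^{1ab}$, this yields
\begin{equation}\label{eq:Q}
\begin{aligned}
Q^{00}&=\tfrac14|h|^2+O_1, & Q^{0A}&=O_1, & Q^{AB}&=O_1,\\
Q^{01}&=\tfrac14\Xi\,h\cdot\dot h+O_2,\qquad & Q^{1A}&=O_2,\qquad & Q^{11}&=\Xi^2\big(2+\tfrac14|\dot h|^2\big)+O_3 .
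\end{aligned}
\end{equation}
The trace of $Q^{AB}$ is needed to one more order. By \eqref{eq:Gammai} one can write
\[
\Gamma^{Cab}=\delta_0^ay^{Cb}+\delta_0^by^{Ca}+\Xi Z^{Cab},\qquad
(y^{C0},y^{C1},y^{CA})=(-\tfrac12\beta^C,0,-\tfrac12h^{CA}),
\]
with $Z^{Cab}$ regular. Because $g_{0a}=\delta^1_a+O_2$, the part of $Q^{CD}$ which is quadratic in $y$ is $O_2$. The cross terms are $2\Xi\,g_{ab}(y^{Ca}Z^{D1b}+y^{Da}Z^{C1b})+O_2$. Since $Z^{C11}=O_1$ and $Z^{C1A}=-\frac12\dot h^{CA}+O_1$, it follows that
\begin{equation}\label{eq:trQ}
q_{AB}Q^{AB}=\Xi\,h\cdot\dot h+O_2 .
\end{equation}

Finally, the only curvature of $D$ is $\bar R^A{}_{BCD}=\delta^A_Cq_{BD}-\delta^A_Dq_{BC}$. Hence $\mathcal K^{00}=\mathcal K^{01}=\mathcal K^{11}=0$, and
\begin{equation}\label{eq:K}
\mathcal K^{0A}=O_1,\qquad \mathcal K^{1A}=O_2,\qquad
\mathcal K^{AB}=q_{CD}(g^{CD}g^{AB}-g^{AC}g^{BD})=q^{AB}+O_2 .
\end{equation}

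\subsection{The matter relations}

By \eqref{eq:rules}, $D^0\tilde\phi=\phi+O_1$, $D^1\tilde\phi=\Xi\dot\phi+O_2$ and $D^A\tilde\phi=O_1$. Assumption \ref{ass:matter} gives $V=O_4$, $\cA_0=O_1$ and $\cF_{0A}=\dot\cA_A+O_1$. Also $\cF^1{}_c=\cF_{0c}+O_2$. Therefore
\begin{equation}\label{eq:S}
\begin{aligned}
S^{00}&=|\phi|^2+O_1, & S^{0A}&=O_1, & S^{AB}&=O_2,\\
S^{01}&=\Xi\,\phi\cdot\dot\phi+O_2,\qquad & S^{1A}&=O_2,\qquad & S^{11}&=\Xi^2\big(|\dot\phi|^2+|\dot\cA|^2\big)+O_3 .
\end{aligned}
\end{equation}
For any function $X$, the relation $\tilde\square=\Xi^2\square-2\Xi\nabla^a\Xi\,\nabla_a$ gives
\begin{equation}\label{eq:boxX}
\Xi^{-3}\tilde\square(\Xi X)=\boxdot X-\Gamma^aD_aX-\big(\Xi^{-1}\Gamma^1+2\Xi^{-2}g^{11}\big)X,
\end{equation}
and the coefficients on the right are regular. Moreover $\tilde g^{ab}\partial_a\tilde\phi^J\partial_b\tilde\phi^K=\Xi^2(g^{11}\phi^J\phi^K+O_1)=O_3$ and $\partial_JV=O_3$. After division by $\Xi^3$, equation \eqref{eq:scalar} thus reads $\boxdot\phi=O_0$.

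Expanding \eqref{eq:Y} one gets
\begin{align*}
\mathcal Y_b={}&\boxdot\cA_b+g^{cd}(D_bD_c-D_cD_b)\cA_d+(D_bg^{cd})D_c\cA_d-\Gamma^d\cF_{db}-\Gamma^{da}{}_b\cF_{ad}\\
&+D^a[\cA_a,\cA_b]+[\cA^a,\cF_{ab}]+[\cA_b,\zeta]-\partial_b(2\psi+e+\Xi F_{\rm YM}),
\end{align*}
so $\mathcal Y_b=\boxdot\cA_b+O_0$. This suffices for $b=1$ and $b=A$. For $b=0$ the commutator of derivatives vanishes, and each of $\dot g^{cd}$, $\Gamma^d$, $\Gamma^{da}{}_0=\Gamma^{da1}+O_2$, $\cA_0$ and $\cA^1$ is $O_1$. The term $2\dot\psi$ in $\boxdot(\Xi\psi)$ cancels against the one in the gauge source, which leaves
\begin{equation}\label{eq:Y0}
\mathcal Y_0=\Xi\boxdot\psi-\big(\dot e+q^{AB}[\cA_A,\dot\cA_B]\big)+O_1 .
\end{equation}
The expression in parentheses vanishes by \eqref{eq:drivers}.

\subsection{Cancellation of the singular terms}

We now insert \eqref{eq:sources} and \eqref{eq:Psi}--\eqref{eq:S} into \eqref{eq:six}. The six brackets are kept in their original order, with the principal part moved to the left:
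\begin{subequations}\label{eq:table}
\begin{align}
\cP^{00}-\tfrac12\Xi\boxdot\alpha
&=[\dot\alpha]+[-\eta]+[-\tfrac14|h|^2]+[4w-\dot\alpha]+[0]+[-|\phi|^2]+O_1,\\[1mm]
\cP^{0A}-\tfrac12\Xi\boxdot\beta^A
&=[\dot\beta^A]+[-2v^A]+[0]+[2v^A-\dot\beta^A]+[0]+[0]+O_1,\\[1mm]
\cP^{\{AB\}}-\tfrac12\Xi\boxdot h^{AB}
&=[\dot h^{AB}]+[0]+[0]+[-\dot h^{AB}]+[0]+[0]+O_1,\\[1mm]
q_{AB}\cP^{AB}-\Xi^2\boxdot\theta
&=[4\Xi\dot\theta]+[-4\Xi\dv v]+[-\Xi h\cdot\dot h]+[2\Xi(\dv v-\dot\theta)]\nonumber\\
&\quad+[2\Xi(\sigma+f)]+[2\Xi(\mu-f)]+O_2,\\[1mm]
\cP^{01}-\tfrac12\Xi^2\boxdot w
&=[2\Xi\dot w]+[-1-\Xi(4\sigma+f+\tfrac12\dot\eta)]+[-\tfrac14\Xi h\cdot\dot h]+[2+3\Xi\sigma]\nonumber\\
&\quad+[-1+\Xi(\sigma+f)]+[-\Xi\phi\cdot\dot\phi]+O_2,\\[1mm]
\cP^{1A}-\tfrac12\Xi^2\boxdot v^A
&=[2\Xi\dot v^A]+[-2\Xi\dot v^A]+[0]+[0]+[0]+[0]+O_2,\\[1mm]
\cP^{11}-\tfrac12\Xi^3\boxdot\sigma
&=[\Xi^2(1+3\dot\sigma)]+[-\Xi^2(4\dot\sigma+\dot f)]+[-\Xi^2(2+\tfrac14|\dot h|^2)]+[\Xi^2(2+\dot\sigma)]\nonumber\\
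&\quad+[-\Xi^2]+[-\Xi^2(|\dot\phi|^2+|\dot\cA|^2)]+O_3 .\label{eq:P11}
\end{align}
\end{subequations}
Here $\{AB\}$ denotes the $q$-trace-free part. By the definitions of $\eta$ and $\mu$, the brackets in each of the first six equations add up to zero. Those in \eqref{eq:P11} add up to
\[
-\Xi^2\big(\dot f+\tfrac14|\dot h|^2+|\dot\phi|^2+|\dot\cA|^2\big),
\]
which vanishes by \eqref{eq:drivers}. Each equation can then be divided by the power of $\Xi$ in front of its principal part. We have shown:

\begin{proposition}\label{prop:regular}
For $\Xi>0$, the reduced equations \eqref{eq:scalar} and \eqref{eq:reduced} are equivalent to a system
\begin{equation}\label{eq:regular}
g^{ab}(x,W)D_aD_bW=\mathcal N(x,W,DW,z,Dz),\qquad \dot z=\cZ(x,W,\dot W),
\end{equation}
in which $g^{ab}$, $\mathcal N$ and $\cZ$ are smooth functions of their arguments for all admissible $W$, up to and including $\scri$. In vacuum it consists of ten wave equations and the equation $\dot f=-\frac14\chi|\dot h|^2$.
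\end{proposition}

\begin{remark}
No limit has to be taken in evaluating $\mathcal N$. For instance, in vacuum with $F^a=0$ and $\chi=1$, it is a polynomial in $\Xi$, $U$, $f$, $DU$, $Df$ and $\det\hat g^{ab}/\det g^{ab}$, and the last quantity equals one on $\scri$. The Schwarzschild solution of mass $M$ is then $\sigma=-2M$, $f=2M$, with all other fields zero.
\end{remark}

\begin{remark}
In \cite{FG23} the conformal freedom is used to prescribe the Ricci scalar, and $\Xi$ is fixed by solving for $\cH^a\nabla_a\Xi$. This fails where $d\Xi=0$, and a time-independent $\Xi$ on a ball always has an interior maximum. Here, as in \cite{Zen08}, the conformal freedom is spent on $\Xi$ itself, and the gauge source functions are restricted only near $\scri$.
\end{remark}

\section{The hyperboloidal initial value problem}
\label{sec:ivp}

\subsection{Solutions to the reduced equations}

Call a boundary \emph{outflow} if its outward conormal $\nu$ is causal and $g(\nu,dt)<0$. Wave equations need no boundary conditions there. By \eqref{eq:onscri}, $\scri$ is outflow for every $W$, with $\nu=-d\Xi$, and so is $[0,T]\times\mathcal B$ by Assumption \ref{ass:metric}.

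The system \eqref{eq:regular} is not quite of standard type. The source $\mathcal N$ contains $Dz$, so $z$ must be as smooth as $W$, whereas $\dot z$ is only as smooth as $\dot W$. What saves the estimates is that $\cZ$ contains no spatial derivatives. In vacuum, for example, any spatial derivative $\partial$ satisfies
\[
\partial_t\big(\partial f+\tfrac12\dot h\cdot\partial h\big)=\tfrac12\ddot h\cdot\partial h\qquad\text{where }\chi=1,
\]
so that $\partial f$ is controlled by $\partial h$ instead of $\partial\dot h$. This is a correction of normal form type, in the spirit of \cite{Sha85}. It is used in Appendix \ref{app} to prove the next statement, in which the data need not satisfy any constraint.

\begin{proposition}\label{prop:existence}
Let $(W,\dot W,z)$ be smooth data on $\Sigma$, with $W$ admissible.
\begin{itemize}
\item[(i)] For some $T>0$ the system \eqref{eq:regular} has a unique smooth admissible solution on $\cM_T$ with these data. It can be continued as long as $(W,\dot W)$ is bounded in $H^4\times H^3$ and $W$ stays in a compact set of admissible values.
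\item[(ii)] If this solution exists on $\cM_T$, then so does the solution for any smooth data that are sufficiently close in $H^5\times H^4\times H^5$. As the data converge in that norm, $(W,\dot W)$ converges in $C([0,T];H^4\times H^3)$.
\end{itemize}
\end{proposition}

\subsection{Initial data}
\label{sec:data}

Put $\cE^{ab}:=\tilde R^{ab}-S^{ab}$ and $t_a:=\nabla_at$. An \emph{admissible initial data set} consists of smooth values of $(W,\dot W)$ at $t=0$, with $W$ admissible, which satisfy the Einstein constraints and the Gauss law for $\Xi>0$:
\begin{equation}\label{eq:physcon}
\big(\cE^{ab}-\tfrac12g^{ab}\cE^c{}_c\big)t_a=0,\qquad t^b\mathcal D^a\cF_{ab}=0 .
\end{equation}
These conditions involve only the \emph{physical data}, meaning the two fundamental forms of the slice and the Cauchy data of the matter fields.

\begin{remark}
The smooth vacuum hyperboloidal data of \cite{Fri83} have a development with a smooth $\scri$, by the main theorem of that paper. By Remark \ref{rem:Bondi}, all such data with a spherical cut are admissible in suitable coordinates. A large family of them is constructed in \cite{ACF92}.
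\end{remark}

We now show that the gauge constraints can be imposed on any admissible initial data set without losing smoothness at $\mathcal C$. Set $f=\chi\mu$ at $t=0$, and extend all fields smoothly to $t>0$ in an arbitrary way. By \eqref{eq:C}, the vector $c^a:=\Xi^{-1}C^a$ is smooth and $c^1=0$ on $\scri$. By \eqref{eq:table}, $\cP^{ab}$ vanishes on $\scri$ whether or not any equation holds. The definition \eqref{eq:P} therefore gives
\begin{equation}\label{eq:Escri}
\cE^{ab}=\delta_0^{(a}c^{b)},\qquad \cE^c{}_c=c^1=0\qquad\text{on }\scri .
\end{equation}
On the initial cut the first condition in \eqref{eq:physcon} becomes $c^b+(c^at_a)\delta^b_0=0$. Contracting with $t_b$ shows that $c^at_a=0$, and hence $c^b=0$. Together with \eqref{eq:C} and the choice of $f$, this yields
\begin{equation}\label{eq:Cweights}
C^0=O(\Xi^2),\qquad C^A=O(\Xi^2),\qquad C^1=O(\Xi^3)
\end{equation}
at $t=0$, where $O(\Xi^k)$ means $\Xi^k$ times a smooth field.

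Now change the time derivative of the metric at $t=0$ according to
\begin{equation}\label{eq:adjust}
\dot g^{ab}\longmapsto\dot g^{ab}+2t^{(a}X^{b)},\qquad X^a:=\frac{C^a}{t_ct^c}.
\end{equation}
By \eqref{eq:Cweights} the added tensor is $O(\Xi^2)$ and its $11$ component is $O(\Xi^3)$, so $\dot U$ remains smooth. The connection changes by $\Gamma^c{}_{ab}\mapsto\Gamma^c{}_{ab}-t_at_bX^c$. This leaves the second fundamental form, and hence the physical data, untouched. Since $\cH^a$ contains no derivatives, the new value of $C^a$ is zero. Finally, $e$ is determined at $t=0$ by the condition $\zeta=0$. The resulting $(W,\dot W,z)$ will be called the \emph{prepared data}. They depend continuously, in the $C^\infty$ topology, on the admissible initial data set.

\subsection{Propagation of the gauge}
\label{sec:propagation}

Consider the solution of Proposition \ref{prop:existence} with prepared data. The identity $\mathcal D^b\mathcal D^a\cF_{ab}=0$ and equation \eqref{eq:Y} give $\mathcal D^b\mathcal D_b\zeta=0$. Initially $\zeta=0$, and $t^b\mathcal D_b\zeta=0$ by the Gauss law. As all boundaries are outflow, $\zeta$ vanishes on $\cM_T$. Thus both matter equations hold, and the energy-momentum tensor is divergence-free.

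For $\Xi>0$, equation \eqref{eq:P} has the form
\[
\cE_{ab}=\tilde\nabla_{(a}C_{b)}+\Lambda_{ab}{}^cC_c,
\]
where $\Lambda_{ab}{}^c$ is smooth in that region. By the contracted Bianchi identity the trace reverse of the left-hand side is divergence-free. Consequently
\begin{equation}\label{eq:subsidiary}
\tilde\square C_b=\Lambda'_b{}^{cd}\tilde\nabla_cC_d+\Lambda''_b{}^cC_c,
\end{equation}
again with coefficients that are smooth for $\Xi>0$. At $t=0$ one has $C_a=0$, so $\tilde\nabla_aC_b=t_aY_b$ for some $Y_b$, and $\cE_{ab}=t_{(a}Y_{b)}$. The Einstein constraints then read $\frac12t_at^aY_b=0$. Hence the Cauchy data for \eqref{eq:subsidiary} vanish.

The coefficients of \eqref{eq:subsidiary} may be unbounded near $\scri$, but this does no harm. Consider the compact region $\{\Xi\geq\varepsilon\exp t\}$. The outward conormal of its new boundary is $\nu=dt-\Xi^{-1}d\Xi$. Since $g^{11}=O(\Xi^2)$ and $g(dt,d\Xi)=1+O(\Xi)$,
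\[
g(\nu,\nu)=-2\Xi^{-1}+O(1),\qquad g(\nu,dt)=-\Xi^{-1}+O(1).
\]
For small $\varepsilon$ this boundary is therefore outflow, and the energy inequality gives $C_a=0$ in the region. Letting $\varepsilon\to0$ and using continuity, $C_a$ vanishes on $\cM_T$, and so does $\cE_{ab}$. This proves the main result.

\begin{theorem}\label{thm:main}
Let $\Xi$, $F^a$ and $F_{\rm YM}$ be prescribed as in Section \ref{sec:setup}, and let an admissible initial data set be given. Then, for some $T>0$, the regular system \eqref{eq:regular} has a unique smooth solution on $\cM_T$ with the corresponding prepared data. For as long as it exists, this solution satisfies $C^a=0$ and $\zeta=0$, and $(\Xi^{-2}g,\,\Xi\phi,\,\cA)$ solves the Einstein--matter equations \eqref{eq:EFE} with the given physical data. The metric $g$ is smooth at $\scri=\{\Xi=0\}$, where it equals $2\,du\,d\Xi+q$ independently of the data.
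\end{theorem}

\begin{remark}
The remaining unknowns of the CEFEs are recovered by differentiation. The Schouten tensor and the scalar $s=\frac14\square\Xi+\frac1{24}R\Xi$ are smooth because $g$ is. In vacuum the Weyl tensor vanishes on a smooth $\scri$ with spherical cuts \cite{Pen65}, so the rescaled Weyl tensor is smooth as well. Theorem \ref{thm:main} thus produces solutions of the non-linear vacuum CEFEs in GHG with a prescribed conformal factor, as envisaged in \cite{FG23}.
\end{remark}

\section{Perturbations and radiation on a general background}
\label{sec:pert}

\subsection{Fixing the background solution}

Let $\mathring W$ be an admissible solution of \eqref{eq:EFE} on $\cM_T$, with $T$ arbitrary and with no gauge condition imposed. By Remark \ref{rem:Bondi}, examples include hyperboloidal slabs of any duration in the Minkowski spacetime, and in a subextremal Kerr spacetime excised just inside the event horizon.

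Take first $F^a=0$ and $F_{\rm YM}=0$, and solve \eqref{eq:drivers} with $f=\chi\mu$ and $\zeta=0$ at $t=0$. Since $\cE^{ab}=0$, equation \eqref{eq:Escri} gives $c^a=0$ on all of $\scri$. By \eqref{eq:C} and \eqref{eq:P11}, the $11$ component of the definition \eqref{eq:P} reads
\[
0=\cE^{11}=\cP^{11}+D^1C^1-\tfrac12C^cD_cg^{11}-\Xi^{-1}C^1g^{11}=\Xi^2\,\partial_t(f-\mu)+O(\Xi^3).
\]
Hence $f=\mu$ on $\scri$, and \eqref{eq:Cweights} holds for all $t$. In the same way, \eqref{eq:YM} and \eqref{eq:Y0} give $\dot\zeta=O(\Xi)$, so that $\zeta=O(\Xi)$. One may therefore redefine the free sources as the functions of position $F^a:=-C^a$ and $F_{\rm YM}:=\Xi^{-1}\zeta$. They are smooth, they satisfy \eqref{eq:weights}, and with them both gauge constraints vanish. The data of the background are then already prepared. Combining this with Proposition \ref{prop:existence}(ii) and Theorem \ref{thm:main}, one obtains:

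\begin{proposition}\label{prop:background}
Every admissible solution of \eqref{eq:EFE} on $\cM_T$ solves \eqref{eq:regular}, with $C^a=0$ and $\zeta=0$, for suitable $z$, $F^a$ and $F_{\rm YM}$. With these sources and $\Xi$ held fixed, every admissible initial data set which is sufficiently $C^\infty$-close to that of the background evolves to a solution of \eqref{eq:EFE} on the whole of $\cM_T$.
\end{proposition}

\subsection{The linearised equations}

The linearisation of \eqref{eq:regular} around such a background has smooth coefficients. Denote by $\cZ_W$ and $\cZ_{\dot W}$ the partial derivatives of $\cZ$ on the background, and put $\xi:=\delta z-\cZ_{\dot W}\delta W$. The linearised driver equation becomes
\[
\dot\xi=(\cZ_W-\partial_t\cZ_{\dot W})\,\delta W,
\]
with no derivative of the perturbation on the right. The iteration of Appendix \ref{app} is now linear, so it converges on all of $[0,T]$. The arguments of Subsections \ref{sec:data} and \ref{sec:propagation} rest on identities that are linear in $\cE^{ab}$, $\cP^{ab}$, $C^a$, $\zeta$ and the matter equations. All of these vanish on the background, so the same identities hold for their variations. Hence:

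\begin{proposition}\label{prop:linear}
Around any background as in Proposition \ref{prop:background}, the linearisation of \eqref{eq:regular} has a unique smooth solution on $\cM_T$ for all smooth data. If the data satisfy the linearisation of \eqref{eq:physcon} and are prepared as in Subsection \ref{sec:data}, then $\delta C^a=0$ and $\delta\zeta=0$ propagate, and the linearised Einstein--matter equations hold. Moreover $\delta\Xi=0$ everywhere, and $\delta g_{ab}=0$ on $\scri$.
\end{proposition}

The condition $\delta C^a=0$ is a generalised Lorenz gauge in the sense of \cite{FG23}, where its propagation is shown around flat spacetime. In vacuum, a regular linear system in a different gauge is already contained in \cite{GX78}.

\subsection{The Bondi shear and mass}

Take a solution from Theorem \ref{thm:main}. Near a cut of $\scri$, construct Bondi--Sachs coordinates $(u',r,x'^A)$ by solving $g(du',du')=0$ and $g(du',dx'^A)=0$, with $u'=u$ and $x'^A=x^A$ on $\scri$. By \eqref{eq:onscri} these equations force $\partial_\Xi u'=\partial_\Xi x'^A=0$ on $\scri$. Thus $u'=u+O(\Xi^2)$, $x'^A=x^A+O(\Xi^2)$ and
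\[
g(dx'^A,dx'^B)=q^{AB}+\Xi h^{AB}+O(\Xi^2).
\]
As $h$ is trace-free, the areal radius is $r=\Xi^{-1}+O(\Xi)$. It follows that $r^{-2}\tilde g$ again has the form \eqref{eq:ansatz} in the new coordinates, with $\Xi'=1/r$ and with $h'=h$ on $\scri$. The Bondi shear $\mathsf C_{AB}$ and the mass aspect $m$ are defined in these coordinates by
\[
\tilde g_{AB}=r^2q_{AB}+r\,\mathsf C_{AB}+O(1),\qquad \tilde g^{rr}=1-2m/r+O(r^{-2}).
\]
Therefore $\mathsf C_{AB}=-h_{AB}$ and $\sigma'=-2m$ on $\scri$. The determinant condition defining $r$ gives $\theta'=\frac14|h|^2$ there, so that $\mu'=2m+\dv v'$.

To relate $\mu'$ to $\mu$, observe that \eqref{eq:mu} implies
\[
\tilde\square\,\Xi^{-1}=\Gamma^1+4\Xi^{-1}g^{11}=2\Xi-\Xi^2\mu+O(\Xi^3),
\]
and likewise for the primed quantities. Now $\Xi'-\Xi=O(\Xi^3)$, and $\tilde\square(r-\Xi^{-1})=O(\Xi^3)$ by \eqref{eq:boxX}. Hence $\mu'=\mu$ on $\scri$. Finally $\mu=f$ there, because $C^1=0$. We conclude:

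\begin{proposition}\label{prop:Bondi}
For the solutions of Theorem \ref{thm:main}, $(t,x^A)$ are Bondi coordinates on $\scri$. The shear, the news and the Bondi mass $M_B=\frac1{4\pi}\oint m$ are
\[
\mathsf C_{AB}=-h_{AB}\big|_{\scri},\qquad N_{AB}=-\dot h_{AB}\big|_{\scri},\qquad M_B=\frac1{8\pi}\oint f\big|_{\scri}.
\]
\end{proposition}

\begin{remark}
Integrating the equation for $f$ over a cut gives, in vacuum, $\dot M_B=-\frac1{32\pi}\oint N_{AB}N^{AB}$. This is the Bondi mass loss formula with its standard coefficient \cite{MW16}, which is an independent check on \eqref{eq:table}.
\end{remark}

\section{Summary and discussion}

We have shown that curvature variables are not needed to make the four-dimensional EFEs regular at $\scri$. It is enough to rescale the metric components as in \eqref{eq:ansatz}, to use the gauge source functions \eqref{eq:sources} and the constraint addition in \eqref{eq:P}, and to let one function record the radiated energy. The resulting hyperboloidal initial value problem is well posed, and it fixes $\scri$ together with a Bondi frame. This carries the scri-fixing of \cite{FG23} from linear perturbations of flat spacetime to the full theory. Because the energy-momentum tensor is never differentiated, its trace causes no difficulty, and the smoothness of $\scri$ is propagated for sigma models with an arbitrary target metric.

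The results have limits. They concern finite time intervals, although by Proposition \ref{prop:background} these can be arbitrarily long near a given background. Timelike and spatial infinity are not covered, so the global results of \cite{Fri86,Nut25} are not recovered. The data are assumed smooth at $\mathcal C$, which excludes the logarithmic terms of generic hyperboloidal data \cite{AC94}. Massive fields and a cosmological constant are not treated. Finally, nothing has been shown about the late-time behaviour of the gauge or of constraint violations, and no numerical tests have been made. The free functions $F^a$ remain available for addressing these questions.

\appendix

\section{Energy estimates and proof of Proposition \ref{prop:existence}}
\label{app}

Let $\partial$ be a fixed $t$-independent covariant derivative on $\Sigma$. Define
\[
\En_\ell[X]=\|X\|_{H^\ell}+\|\dot X\|_{H^{\ell-1}},\qquad
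\Eb_\ell[X](t)=\sup_{[0,t]}\En_\ell[X],\qquad
K[W]=\sup\big(\En_4[W]+\|\ddot W\|_{H^2}\big).
\]
Time ranges over a fixed bounded interval. By Sobolev embedding, $K[W]$ controls the spacetime $C^2$ norm of $W$. We use the Moser estimates for products and compositions, and the commutator estimate
\begin{equation}\label{eq:Moser}
\|\partial^k(XY)-X\partial^kY\|_{L^2}\leq C\big(\|X\|_{C^1}\|Y\|_{H^{k-1}}+\|X\|_{H^k}\|Y\|_{L^\infty}\big),
\end{equation}
see \cite[Ch.~13]{Tay11}. They hold on $\Sigma$ by extension across its boundary.

\medskip
\noindent\emph{The drivers.} The function $\cZ$ is a quadratic form in $(W,\dot W)$ with smooth coefficients. Since $H^3$ is an algebra, direct integration gives
\begin{equation}\label{eq:crude}
\|z\|_{H^3}+\|\dot z\|_{H^3}\leq\|z(0)\|_{H^3}+C\,\Eb_4[W]^2 .
\end{equation}
To gain the missing derivative, put $R_\ell:=\partial^\ell\cZ-\cZ_{\dot W}\partial^\ell\dot W$. Then
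\begin{equation}\label{eq:normal}
\partial_t\big(\partial^\ell z-\cZ_{\dot W}\partial^\ell W\big)=R_\ell-(\partial_t\cZ_{\dot W})\,\partial^\ell W .
\end{equation}
The derivative $\partial\cZ$ equals $\cZ_{\dot W}\partial\dot W$ plus a quadratic form in $(W,\partial W,\dot W)$. Applying $\partial^{\ell-1}$ and using \eqref{eq:Moser} shows that $\|R_\ell\|_{L^2}\leq CK[W]\,\En_\ell[W]$. Both $\cZ_{\dot W}$ and $\partial_t\cZ_{\dot W}$ are bounded pointwise by $CK[W]$. Integrating \eqref{eq:normal}, and estimating $\dot z$ in $H^{\ell-1}$ directly, one finds
\begin{equation}\label{eq:ztame}
\Eb_\ell[z]\leq C\big(\|z(0)\|_{H^\ell}+K[W]\,\Eb_\ell[W]\big),\qquad \ell\geq4 .
\end{equation}

Let $\Delta W$ and $\Delta z$ be the differences of two pairs $(W_1,z_1)$ and $(W_2,z_2)$ that satisfy the driver equation. Then $\Delta\dot z=P\Delta\dot W+P'\Delta W$, with $P$ and $P'$ linear in $W_1+W_2$ and its time derivative. Hence $\partial_t(\Delta z-P\Delta W)=(P'-\dot P)\Delta W$. The $H^2$ norms of $P$, $P'$ and $\dot P$ are controlled by $K[W_1]+K[W_2]$, and multiplication maps $H^2\times H^1$ to $H^1$ in three dimensions. Therefore
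\begin{equation}\label{eq:zdiff}
\Eb_1[\Delta z]\leq C\big(\|\Delta z(0)\|_{H^1}+(K[W_1]+K[W_2])\,\Eb_1[\Delta W]\big).
\end{equation}

\medskip
\noindent\emph{The wave equations.} Divide the first equation in \eqref{eq:regular} by $g(dt,dt)$ and write it as $L_WW=G[W,z]$. Here $L_W=\partial_t^2+b^i\partial_i\partial_t+a^{ij}\partial_i\partial_j$ has coefficients depending on $(x,W)$, and $G$ is a smooth function of $(x,W,DW,z,Dz)$. Let $W$ be smooth, with values in a compact set $\mathcal O$ of admissible values. The linear Cauchy problem for $L_W$ has a smooth solution: extend the metric, the source and the data to the double of $\Sigma$, solve there, and restrict.

To estimate a smooth field $X$, use the current obtained by contracting $D_aX\cdot D_bX-\frac12g_{ab}D^cX\cdot D_cX$ with $t^a$. By the dominant energy condition its flux through an outflow boundary has the favourable sign. Hence
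\begin{equation}\label{eq:energy}
\En_1[X](t)\leq C_0\En_1[X](0)+C\int_0^t\big(\En_1[X]+\|L_WX\|_{L^2}\big)\,dt',
\end{equation}
where $C_0\geq1$ depends only on $\mathcal O$, and $C$ also on $\Eb_4[W]$. No boundary condition is involved, so \eqref{eq:energy} applies to all derivatives $\partial^kX$, tangential or not. If $L_WX=G[W,z]$, then \eqref{eq:Moser} and the composition estimate give, for $\ell\geq4$,
\begin{equation}\label{eq:tame}
\En_\ell[X](t)\leq C_0\En_\ell[X](0)+C\int_0^t\Big(\En_\ell[X]+(1+\En_4[X])\big(1+\En_\ell[W]+\En_\ell[z]\big)\Big)dt'.
\end{equation}
Now $C_0$ depends on $\mathcal O$ and $\ell$, and $C$ also on $\Eb_4[W]$ and $\Eb_4[z]$.

\medskip
\noindent\emph{The iteration.} Let $\mathcal O$ be a compact admissible neighbourhood of the initial values of $W$. Set $W_0(t)=W(0)$. Given $W_j$, let $z_j$ solve the driver equation with source $\cZ(x,W_j,\dot W_j)$, and let $W_{j+1}$ solve $L_{W_j}W_{j+1}=G[W_j,z_j]$, both with the given data. Put $R=2C_0\En_4[W](0)+1$.

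If $W_j$ takes values in $\mathcal O$ and $\Eb_4[W_j],\Eb_4[W_{j+1}]\leq R$, then \eqref{eq:crude} and the equation for $W_{j+1}$ give $\|\ddot W_{j+1}\|_{H^2}\leq R'$. The constant $R'$ depends only on $R$, $\mathcal O$ and $\|z(0)\|_{H^3}$. We claim that, for small $T$ and all $j$,
\[
W_j\in\mathcal O,\qquad \Eb_4[W_j]\leq R,\qquad \|\ddot W_j\|_{H^2}\leq R'\qquad\text{on }[0,T].
\]
This is clear for $j=0$. If it holds for $j$, then \eqref{eq:ztame} bounds $\Eb_4[z_j]$ in terms of $R$, $R'$ and $\|z(0)\|_{H^4}$. By \eqref{eq:tame} and Gr\"onwall's inequality, $\Eb_4[W_{j+1}]\leq R$ if $T$ is small, independently of $j$. The bound on $\ddot W_{j+1}$ follows, and $W_{j+1}\in\mathcal O$ for small $T$ because $|\dot W_{j+1}|\leq CR$. This proves the claim.

For $j\geq1$ the difference $\Delta_j=W_{j+1}-W_j$ has zero data. By \eqref{eq:zdiff},
\[
\|L_{W_j}\Delta_j\|_{L^2}\leq C\big(\En_1[\Delta_{j-1}]+\En_1[z_j-z_{j-1}]\big)\leq C\,\Eb_1[\Delta_{j-1}].
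\]
Thus \eqref{eq:energy} gives $\Eb_1[\Delta_j](t)\leq C\int_0^t\Eb_1[\Delta_{j-1}]\,dt'$, and $(W_j,z_j)$ converges in the norm $\Eb_1$. For each $\ell$, the estimates \eqref{eq:ztame} and \eqref{eq:tame} give $\Eb_\ell[W_{j+1}](t)\leq C_\ell+C_\ell\int_0^t\Eb_\ell[W_j]\,dt'$. So $\Eb_\ell[W_j]$ and $\Eb_\ell[z_j]$ are bounded uniformly in $j$ on the same interval. By interpolation the sequence converges in every $\Eb_\ell$. The limit solves \eqref{eq:regular}, and the equations show that it is also smooth in $t$.

\medskip
\noindent\emph{Uniqueness, continuation and stability.} For two solutions, \eqref{eq:zdiff}, \eqref{eq:energy} and Gr\"onwall's inequality give
\begin{equation}\label{eq:Lip}
\Eb_1[\Delta W]+\Eb_1[\Delta z]\leq C\big(\En_1[\Delta W](0)+\|\Delta z(0)\|_{H^1}\big),
\end{equation}
which implies uniqueness. Suppose that a solution stays in a compact admissible set with $\En_4[W]$ bounded. Then \eqref{eq:crude} and the wave equation bound $K[W]$, and \eqref{eq:ztame} bounds $\En_4[z]$. The existence time found above is therefore uniform along the solution, which proves (i).

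For (ii), let the data lie within $\delta\leq1$ of those of a solution $(\mathring W,\mathring z)$ on $\cM_T$, in $H^5\times H^4\times H^5$. Choose $\varepsilon$ so small that $\En_4[W-\mathring W]\leq\varepsilon$ confines $W$ to a compact admissible set. As long as this inequality holds, \eqref{eq:ztame} and \eqref{eq:tame} bound $\En_5[W]$ uniformly, while \eqref{eq:Lip} gives $\En_1[W-\mathring W]\leq C\delta$. Interpolating, $\En_4[W-\mathring W]\leq C\delta^{1/4}$, which is less than $\varepsilon/2$ for small $\delta$. By continuity and (i), the solution exists on $[0,T]$ and satisfies this bound there. \qed

\begin{thebibliography}{99}

\bibitem{Pen65} R.~Penrose. Zero rest-mass fields including gravitation: asymptotic behaviour. \emph{Proc. R. Soc. Lond. A}, 284:159, 1965.

\bibitem{Fri85} H.~Friedrich. On the hyperbolicity of Einstein's and other gauge field equations. \emph{Commun. Math. Phys.}, 100:525, 1985.

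\bibitem{Fri81} H.~Friedrich. On the regular and the asymptotic characteristic initial value problem for Einstein's vacuum field equations. \emph{Proc. R. Soc. Lond. A}, 375:169, 1981.

\bibitem{Fri83} H.~Friedrich. Cauchy problems for the conformal vacuum field equations in general relativity. \emph{Commun. Math. Phys.}, 91:445, 1983.

\bibitem{Pae15} T.-T.~Paetz. Conformally covariant systems of wave equations and their equivalence to Einstein's field equations. \emph{Ann. Henri Poincar\'e}, 16:2059, 2015.

\bibitem{CHV19} D.~A.~Carranza, A.~E.~Hursit and J.~A.~Valiente Kroon. Conformal wave equations for the Einstein-tracefree matter system. \emph{Gen. Rel. Grav.}, 51:88, 2019.

\bibitem{Fri91} H.~Friedrich. On the global existence and the asymptotic behavior of solutions to the Einstein--Maxwell--Yang--Mills equations. \emph{J. Diff. Geom.}, 34:275, 1991.

\bibitem{Hub95} P.~H\"ubner. General relativistic scalar-field models and asymptotic flatness. \emph{Class. Quantum Grav.}, 12:791, 1995.

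\bibitem{Fri95} H.~Friedrich. Einstein equations and conformal structure: existence of anti-de Sitter-type space-times. \emph{J. Geom. Phys.}, 17:125, 1995.

\bibitem{LV12} C.~L\"ubbe and J.~A.~Valiente Kroon. The extended conformal Einstein field equations with matter: the Einstein--Maxwell field. \emph{J. Geom. Phys.}, 62:1548, 2012.

\bibitem{Fra98} J.~Frauendiener. Numerical treatment of the hyperboloidal initial value problem for the vacuum Einstein equations. II. The evolution equations. \emph{Phys. Rev. D}, 58:064003, 1998.

\bibitem{AC05} M.~T.~Anderson and P.~T.~Chru\'sciel. Asymptotically simple solutions of the vacuum Einstein equations in even dimensions. \emph{Commun. Math. Phys.}, 260:557, 2005.

\bibitem{Nut25} A.~N\"utzi. Perturbations of Minkowski spacetime with regular conformal compactification. arXiv:2510.01964, 2025.

\bibitem{ZNB26} A.~Zengino\u{g}lu, A.~N\"utzi and S.~Bernuzzi. Hyperboloidal evolution of the Einstein equations at null infinity for gravitational-wave extraction and matching. arXiv:2611.41779, 2026.

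\bibitem{Zen08} A.~Zengino\u{g}lu. Hyperboloidal evolution with the Einstein equations. \emph{Class. Quantum Grav.}, 25:195025, 2008.

\bibitem{MR09} V.~Moncrief and O.~Rinne. Regularity of the Einstein equations at future null infinity. \emph{Class. Quantum Grav.}, 26:125010, 2009.

\bibitem{DFGH23} M.~Duarte, J.~C.~Feng, E.~Gasper\'in and D.~Hilditch. Regularizing dual-frame generalized harmonic gauge at null infinity. \emph{Class. Quantum Grav.}, 40:025011, 2023.

\bibitem{Van26} A.~Va\~n\'o-Vi\~nuales. Free hyperboloidal evolution in 3D: gauge waves and constraint-violating gravitational waves. arXiv:2611.31379, 2026.

\bibitem{ZO26} H.~Zhu and J.~\"Ost\"or. Hyperboloidal evolution of binary black hole systems. arXiv:2612.09955, 2026.

\bibitem{Hin23} P.~Hintz. Exterior stability of Minkowski space in generalized harmonic gauge. arXiv:2302.13804, 2023.

\bibitem{CCL06} Y.~Choquet-Bruhat, P.~T.~Chru\'sciel and J.~Loizelet. Global solutions of the Einstein--Maxwell equations in higher dimensions. \emph{Class. Quantum Grav.}, 23:7383, 2006.

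\bibitem{LR03} H.~Lindblad and I.~Rodnianski. The weak null condition for Einstein's equations. \emph{C. R. Math. Acad. Sci. Paris}, 336:901, 2003.

\bibitem{FG23} J.~Feng and E.~Gasper\'in. Linearised conformal Einstein field equations. arXiv:2303.07385, 2023.

\bibitem{PGV25} C.~Peterson, E.~Gasper\'in and A.~Va\~n\'o-Vi\~nuales. Numerical evolutions of the linearised conformal Einstein field equations in the inversion-Minkowski spacetime. arXiv:2503.08672, 2025.

\bibitem{GPF26} E.~Gasper\'in, R.~Panosso Macedo and J.~Feng. The linearised conformal Einstein field equations around a Petrov-type D spacetime: the conformal Teukolsky equation. arXiv:2602.19245, 2026.

\bibitem{GX78} R.~Geroch and B.~C.~Xanthopoulos. Asymptotic simplicity is stable. \emph{J. Math. Phys.}, 19:714, 1978.

\bibitem{Bla87} L.~Blanchet. Radiative gravitational fields in general relativity. II. Asymptotic behaviour at future null infinity. \emph{Proc. R. Soc. Lond. A}, 409:383, 1987.

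\bibitem{TW66} L.~A.~Tamburino and J.~H.~Winicour. Gravitational fields in finite and conformal Bondi frames. \emph{Phys. Rev.}, 150:1039, 1966.

\bibitem{MW16} T.~M\"adler and J.~Winicour. Bondi--Sachs formalism. \emph{Scholarpedia}, 11(12):33528, 2016.

\bibitem{Cho09} Y.~Choquet-Bruhat. \emph{General Relativity and the Einstein Equations}. Oxford University Press, 2009.

\bibitem{Sha85} J.~Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.}, 38:685, 1985.

\bibitem{ACF92} L.~Andersson, P.~T.~Chru\'sciel and H.~Friedrich. On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations. \emph{Commun. Math. Phys.}, 149:587, 1992.

\bibitem{Fri86} H.~Friedrich. On the existence of $n$-geodesically complete or future complete solutions of Einstein's field equations with smooth asymptotic structure. \emph{Commun. Math. Phys.}, 107:587, 1986.

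\bibitem{AC94} L.~Andersson and P.~T.~Chru\'sciel. On ``hyperboloidal'' Cauchy data for vacuum Einstein equations and obstructions to smoothness of Scri. \emph{Commun. Math. Phys.}, 161:533, 1994.

\bibitem{Tay11} M.~E.~Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}. Springer, second edition, 2011.

\end{thebibliography}

\end{document}
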